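\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\E}{\mathcal{E}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\tw}{{I\hspace{-.1em}I_{1,1}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\gen}{genus}
\DeclareMathOperator{\lead}{lt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\begin{center}
{\LARGE\bf An intrinsic genus of vertex operator algebras\\[2mm] and its mass formula}
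\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{8mm}

\noindent\textbf{Abstract.}
Moriwaki's mass formula counts vertex algebras equipped with a Heisenberg subspace, and it assumes that a certain index is finite. We show that this assumption always holds. We then show that for a self-dual vertex operator algebra $V$ of CFT type the Heisenberg subspace can be forgotten: the formula counts all vertex operator algebras $W$ for which $W\otimes V_\tw$ and $V\otimes V_\tw$ are isomorphic as abstract vertex algebras. No rationality is assumed. An example shows that $W$ cannot be allowed to be an arbitrary vertex algebra.
\vspace*{5mm}

\section*{Introduction}

The classification of vertex operator algebras (VOAs) borrows many of its tools from the arithmetic of lattices. Two even lattices lie in one genus exactly when they become isometric after the hyperbolic plane $\tw$ is added to each. A positive-definite genus is finite, and the Smith--Minkowski--Siegel formula evaluates its mass $\mass(K)=\sum_{K'\in\gen(K)}1/|\Aut K'|$.

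This suggests putting $V$ and $W$ in one genus when
\begin{equation}\tag{$*$}\label{naive}
W\otimes V_\tw\cong V\otimes V_\tw\quad\text{as vertex algebras.}
\end{equation}
Moriwaki \cite{Mo1} starts from this relation, but does not adopt it, since the algebras in \eqref{naive} have infinite-dimensional weight spaces and their isomorphisms are hard to control. He equips each algebra with a Heisenberg subspace $H$, and admits only the isomorphisms which respect these subspaces. A good pair $(V,H)$ has a maximal lattice $K\subset H$, and its automorphisms induce a group $G_V\subset\Aut K$. His main theorem states that
\[
\sum_{(W,H_W)\in\gen(V,H)}\frac1{|G_W|}=\mass(K)\,[\Aut(K\oplus\tw):G_{V\otimes V_\tw}],
\]
provided that $K$ is positive-definite and the index is finite.

In this paper we prove the mass formula for the relation \eqref{naive} itself. Our results are as follows.
\begin{enumerate}
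\item The index is finite for every good pair with non-degenerate $K$. It equals $[O(D_K):\Gamma_V]$, where $D_K$ is the discriminant form and $\Gamma_V$ is the image of $G_{V\otimes V_\tw}$ in $O(D_K)$ (Theorem \ref{mass_pair}).
\item Let $V$ be any self-dual VOA of CFT type. Then $K$ and $G_V$ are determined by the vertex algebra $V$. The set $\gen(V)$ of isomorphism classes of all VOAs $W$ satisfying \eqref{naive} is finite, and
\[
\sum_{W\in\gen(V)}\frac1{|G_W|}=\mass(K)\,[O(D_K):\Gamma_V].
\]
The isomorphism in \eqref{naive} need not preserve a Heisenberg subspace, a conformal vector or a grading. No new $W$ appears if $\tw$ is replaced by any other even unimodular lattice (Theorem \ref{mass_main}).
\item The restriction to VOAs $W$ is necessary. For a certain $V$ of central charge $6$, the relation \eqref{naive} has a solution $W$ which admits no conformal structure (Theorem \ref{example}).
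\end{enumerate}
We do not know whether self-duality can be dropped in (2), or whether an example as in (3) exists with $V$ strongly rational.

The first non-trivial examples of \eqref{naive} beyond lattice VOAs are due to H\"ohn and Scheithauer \cite{HS}; see also \cite{Ho}. Moriwaki later interpreted his genus by current-current deformations \cite{Mo3}. The closest subsequent work is that of M\"oller and Rayhaun \cite{MR}, who call it the hyperbolic genus. For strongly rational VOAs they describe the genus, and the index above, in terms of the commutant of the maximal lattice. Their isomorphisms are also required to respect Cartan subalgebras. Thus (1) extends to all good pairs a fact which is familiar in the rational case, while (2) is, to our knowledge, new even for holomorphic VOAs.

\vspace{3mm}
{\it Organization of the paper}\quad
Section \ref{sec_pre} fixes notation. In Section \ref{sec_currents} we characterize the lattice vectors of $V\otimes V_M$ by a closed condition. If $x$ has weight $m$ and a definite charge, then $Y(x,z)x$ vanishes to order at most $2m$, with equality only for multiples of the vectors $e^\al$. Related descriptions of lattice vertex algebras, by a differential equation and by orders of locality, appear in \cite{LX,Ro}. Maximal lattices of strongly rational VOAs go back to \cite{Ma}.

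A closed condition passes to leading terms. In Section \ref{sec_embed} we use this to straighten an arbitrary embedding of a lattice vertex algebra: we shift far along the embedded lattice, take the leading term, and shift back along the standard lattice. The passage from an ungraded isomorphism to a graded one by the weight filtration follows an idea of \cite{Mo2}, where self-dual VOA structures on a vertex algebra are shown to be unique up to isomorphism. Section \ref{sec_mass} contains the mass formula. The example is constructed in Section \ref{sec_example} from a stably trivial equivariant vector bundle of the kind discovered by Schwarz and by Masuda and Petrie \cite{Sc,MP}.

\tableofcontents

\section{Preliminaries}\label{sec_pre}
We work over $\C$. General references for this section are \cite{FHL,LL,Mo1}.

\subsection{Vertex algebras}
We write $Y(a,z)=\sum a(n)z^{-n-1}$ and $Ta=a(-2)\1$. A conformal vertex algebra has a Virasoro vector $\om$, with modes $L(n)=\om(n+1)$, such that $L(-1)=T$ and $L(0)$ is semisimple with integral eigenvalues, called weights. It is a VOA if the weight spaces $V_n$ are finite-dimensional and vanish for $n\ll0$. It is of CFT type if moreover $V_n=0$ for $n<0$ and $V_0=\C\1$. A map is \emph{graded} if it preserves weights.

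By a \emph{self-dual VOA} we always mean a VOA of CFT type with a non-degenerate invariant bilinear form $\langle\,,\rangle$. Such a VOA is simple, and $a(1)b=(a,b)\1$ defines a non-degenerate invariant form on the Lie algebra $V_1$. A simple VOA of CFT type is self-dual if and only if $L(1)V_1=0$ \cite{Li}.

Let $o(a,b)$ be the smallest exponent of $z$ in $Y(a,z)b$. It is symmetric in $a,b$. In a simple vertex algebra $Y(a,z)b\ne0$ for $a,b\neq0$ \cite[Proposition 11.9]{DL}. For $q\le o(a,b)$, the Borcherds identity gives
\begin{equation}\label{local}
(z-w)^{-q}Y(a,z)Y(b,w)=(-w+z)^{-q}Y(b,w)Y(a,z),
\end{equation}
and the value of this series at $z=w$ is $Y(a(-q-1)b,w)$. Binomials are expanded in non-negative powers of the second summand.

\subsection{Lattice vertex algebras}
Even lattices are assumed non-degenerate, and we write $\be^2=(\be,\be)$. For an even lattice $N$, let $N^\vee$ be its dual and $D_N=N^\vee/N$ its discriminant form. The lattice vertex algebra $V_N$ is generated by vectors $e^\be$ of weight $\be^2/2$. It is built from a bimultiplicative map $\varepsilon:N\times N\to\{\pm1\}$ with $\varepsilon(\be,\ga)\varepsilon(\ga,\be)=(-1)^{(\be,\ga)}$. We regard $N$ as a subset of $(V_N)_1$ and denote the conformal vector by $\om_N$.

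Let $\iota:V_N\to U$ be a homomorphism of vertex algebras. Every $V_N$-module is a direct sum of modules $V_{\la+N}$ with $\la\in N^\vee$ \cite[Theorem 3.16]{DLM}. Hence the operators $\be(0)$ grade $U$ by a \emph{charge} $\la\in N^\vee$. A \emph{vacuum vector} is a vector of definite charge killed by all $\be(n)$ with $n>0$. The space $U$ is freely generated from the span of the vacuum vectors by the Heisenberg creation operators, and
\begin{equation}\label{vertex}
Y(\iota e^\be,z)=E^-(\be,z)E^+(\be,z)S_\be z^{\be(0)},\qquad
E^\pm(\be,z)=\exp\Bigl(-\sum_{\pm n>0}\frac{\be(n)}{n}z^{-n}\Bigr).
\end{equation}
The \emph{shift operator} $S_\be$ adds $\be$ to the charge and commutes with the non-zero Heisenberg modes, and $S_\be S_\ga=\varepsilon(\be,\ga)S_{\be+\ga}$. The commutant $C(\iota)$ of $\iota(V_N)$ is the space of vacuum vectors of charge $0$. If all charges lie in $N$, then $U=C(\iota)\otimes V_N$.

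For $x\ne0$ of charge $\la$, formula \eqref{vertex} shows that
\begin{equation}\label{order}
o(\iota e^\be,x)\le(\be,\la).
\end{equation}
Equality holds if and only if $\be(n)x=0$ for all $n>0$, and then the lowest coefficient is $S_\be x$.

If $u$ is a vacuum vector of charge $\la$, then $[\be(n),Y(u,z)]=(\be,\la)z^nY(u,z)$. Apply \eqref{local} to $\iota e^\be$ and $u$ with $q=(\be,\la)$, and move $E^-$ to the left and $E^+$ to the right. This gives
\begin{align}
Y(u,z)S_\be&=(-z)^{(\be,\la)}S_\be Y(u,z),\label{shift1}\\
Y(S_\be u,z)&=E^-(\be,z)S_\be Y(u,z)E^+(\be,z)z^{\be(0)}.\label{shift2}
\end{align}

\subsection{VH pairs}
The following is recalled from \cite[Sections 3 and 4]{Mo1}. A \emph{VH pair} $(V,H)$ consists of a vertex algebra and a finite-dimensional subspace such that $h(n)h'=\delta_{n,1}(h,h')\1$ for $h,h'\in H$ and $n\ge0$, with a non-degenerate form. For $\al\in H$ put
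\[
\Omega^\al=\{v\in V\mid Tv=\al(-1)v,\ \ h(n)v=\delta_{n,0}(h,\al)v\text{ for }h\in H,\ n\ge0\}.
\]
The pair is \emph{good} if $\Omega^0=\C\1$ and $Y(v,z)w\ne0$ for all non-zero $v\in\Omega^\al$ and $w\in\Omega^\be$. This holds when $V$ is simple and $\ker T=\C\1$. The \emph{maximal lattice} of a good pair is the group $K=\{\al\mid\Omega^{\al}\neq0,\ \Omega^{-\al}\ne0\}$. If $K$ is non-degenerate, then the spaces $\Omega^\al=\C e^\al$, $\al\in K$, generate a copy of $V_K$. The automorphisms of $V$ preserving $H$ induce a subgroup $G_V\subset\Aut K$.

For an even lattice $M$, the pair $(V\otimes V_M,H\oplus\C M)$ is good, with maximal lattice $K\oplus M$. Put $\tilde V=V\otimes V_\tw$ and $\tilde K=K\oplus\tw$. Then $\gen(V,H)$ is the set of isomorphism classes of good pairs $(W,H_W)$ with $\tilde W\cong\tilde V$ as VH pairs.

\begin{thm}[{\cite[Lemmas 4.12, 4.13 and Theorem 4.16]{Mo1}}]\label{moriwaki}
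Let $(V,H)$ be a good pair with non-degenerate maximal lattice $K$. The maximal lattice of each member of $\gen(V,H)$ lies in $\gen(K)$. Given $K'\in\gen(K)$, identify $\tilde K$ with $K'\oplus\tw$. The members with maximal lattice isometric to $K'$ correspond bijectively to the double cosets
\[
G_{\tilde V}\backslash\Aut\tilde K/(\Aut K'\times\Aut\tw).
\]
If $K$ is positive-definite and $[\Aut\tilde K:G_{\tilde V}]$ is finite, then the sum of $1/|G_W|$ over $\gen(V,H)$ is $\mass(K)[\Aut\tilde K:G_{\tilde V}]$.
\end{thm}

\section{Lattice currents and extremal vectors}\label{sec_currents}
In this section $V$ is a self-dual VOA. In Section \ref{sub_currents} we attach a lattice to $V$ without choosing a Heisenberg subspace first. In Section \ref{sub_extremal} we characterize the vectors $e^\al$ by their order of vanishing.

\subsection{Lattice currents}\label{sub_currents}
We call $h\in V_1$ a \emph{lattice current} if $Tx=h(-1)x$ for some $x\ne0$. A \emph{maximal lattice of $V$} is a maximal set of lattice currents which commute with each other in the Lie algebra $V_1$.

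\begin{lem}\label{vacuum}
In any vertex algebra, suppose that $Tx=h(-1)x$ and $[k(m),h(n)]=m(k,h)\delta_{m+n,0}$. Then $k(n)x=\delta_{n,0}(k,h)x$ for $n\ge0$.
\end{lem}
\begin{proof}
We have $[k(n+1),T-h(-1)]=(n+1)k(n)-\delta_{n,0}(k,h)$. Apply this to $x$ and use descending induction on $n$.
\end{proof}

\begin{prop}\label{currents}
A maximal lattice $K$ of $V$ is a positive-definite even lattice, and $(V,\C K)$ is a good VH pair with maximal lattice $K$.
\end{prop}
\begin{proof}
Let $h\in K$ and choose $0\neq x\in V_m$ with $Tx=h(-1)x$. Since $[L(n+1),T-h(-1)]=(n+2)L(n)-h(n)$, Lemma \ref{vacuum} and descending induction give $L(n)x=0$ for $n>0$ and $2m=(h,h)$. If $m=0$, then $x\in\C\1$ and $h=0$.

Suppose that $h'\in V_1$ commutes with $h$, and put $c=(h,h')$. Let $u\ne0$ satisfy $h(n)u=\delta_{n,0}cu$ for $n\ge0$. The equation $\partial_zY(x,z)=Y(h(-1)x,z)$ gives
\[
\partial_zY(x,z)u=(h_+(z)+c/z)Y(x,z)u,\qquad h_+(z)=\sum_{n>0}h(-n)z^{n-1}.
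\]
Thus $Y(x,z)u=z^cE^-(h,z)u'$ with $u'\neq0$. The relations $[T,Y(x,z)]=\partial_zY(x,z)$, $[h'(-1),Y(x,z)]=cz^{-1}Y(x,z)$ and $[T,E^-(h,z)]=(h_+(z)-h(-1))E^-(h,z)$ now yield
\begin{equation}\label{add}
Y(x,z)\bigl(T-h'(-1)\bigr)u=z^cE^-(h,z)\bigl(T-(h+h')(-1)\bigr)u'.
\end{equation}
Taking $h'\in K$ and $Tu=h'(-1)u$, we see that $h+h'$ is a lattice current.

Next take $h'=-h$. The operator $h(0)$ is skew-adjoint and has the eigenvalue $2m$ on $V_m$, so it also has the eigenvalue $-2m$ there. Let $u$ be an eigenvector for $-2m$ of the smallest possible weight $m'\le m$. Then $h(n)u=0$ for $n>0$, and $u'$ has weight $m'-m\le0$. Hence $u'\in\C\1$, and \eqref{add} shows that $-h$ is a lattice current.

By maximality $K$ is a group, and its non-zero elements have positive even norm. Elements of $K$ which are independent over $\Z$ therefore have non-zero Gram determinant, and are independent over $\C$. So $K$ has finite rank and lies in the dual of a sublattice of that rank; it is a lattice. Finally, $\Omega^h=\ker(T-h(-1))$ for $h\in\C K$ by Lemma \ref{vacuum}.
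\end{proof}

\subsection{Extremal vectors}\label{sub_extremal}
Until the end of Section \ref{sec_embed}, we fix a maximal lattice $K$ of $V$ and an even lattice $M$ of any signature. Put
\[
L=K\oplus M,\qquad U=V\otimes V_M=\bigoplus_{\al\in L^\vee,\ n\in\Z}U^\al_n,
\]
where $\al$ is the charge for $V_L\subset U$. We denote the shift operators of $V_L$ by $R_\al$. The algebra $U$ is simple, and its invariant form pairs $U^\al_n$ perfectly with $U^{-\al}_n$. These spaces are finite-dimensional and, for fixed $\al$, vanish for $n\ll0$. The subalgebra $U^0$ is a self-dual VOA. By means of the shifts, $\dim U^\al_n$ depends only on $\al+L$ and $n-\al^2/2$.

\begin{prop}\label{extremal}
Let $0\ne x\in U^\al_m$. Then $o(x,x)\le2m$. If equality holds, then $\al\in L$ and $x\in\C e^\al$.
\end{prop}
\begin{proof}
Let $j\ge0$ be maximal with $L(1)^jx\neq0$, and put $p=2m-j$. For $y\in U^{-\al}_{m-j}$, invariance gives
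\[
\langle\1,Y(x,z)y\rangle=(-1)^mz^{-2m}\langle e^{T/z}e^{zL(1)}x,y\rangle=(-1)^mz^{-p}\langle L(1)^jx,y\rangle/j!.
\]
Since $U^0$ is of CFT type, we can choose $y$ so that
\[
Y(x,z)y=z^{-p}(\1+zh+\cdots),\qquad h\in U^0_1.
\]
Put $q=o(x,x)$ and $\Phi(z,w)=z^pw^p(z-w)^{-q}Y(x,z)Y(x,w)y$. This series has no negative powers of $w$, and by \eqref{local} it has no negative powers of $z$. As $\Phi(z,0)=z^{p-q}e^{zT}x$, we get $q\le p\le2m$.

Suppose that $q=2m$. Then $p=q$, and $\Phi$ is symmetric by \eqref{local}. Therefore
\[
\partial_w\Phi(z,0)=Y(x,z)h+pz^{-1}e^{zT}x=e^{zT}\bigl(Y(h,-z)x+pz^{-1}x\bigr)
\]
is a power series with constant term $\partial_z\Phi(0,0)=Tx$. Hence $h(-1)x=Tx$. Write $h=h_V+h_M$ with $h_V\in V_1$ and $h_M\in\C M$. By Lemma \ref{vacuum}, $x$ is a vacuum vector of charge $h_M$ for $V_M$. So $h_M\in M$ and $x=x'\otimes e^{h_M}$, with $Tx'=h_V(-1)x'$. The lattice current $h_V$ commutes with $K$. Thus $h_V\in K$ and $x'\in\C e^{h_V}$.
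\end{proof}

\begin{cor}\label{bound}
We have $U^\al_n=0$ for $n<\al^2/2$.
\end{cor}
\begin{proof}
If $U^\al\ne0$, write its lowest weight as $m=\al^2/2+\rho(\al)$. For $0\ne x\in U^\al_m$, the lowest coefficient of $Y(x,z)x$ has weight $2m+o(x,x)\le4m$. Hence $\rho(2\al)\le4\rho(\al)$. Since $\rho$ takes finitely many values, none is negative.
\end{proof}

We shall also need to know when a zero mode vanishes. Skew-symmetry gives
\begin{equation}\label{exact}
v(0)=0\ \text{ and }\ k(0)v=cv\text{ with }c\ne0\quad\Longrightarrow\quad v\in TU.
\end{equation}

\begin{lem}\label{zero}
{\rm(1)} If $v\in U$ and $v(0)=0$, then $v\in x+TU+\C\1$ for some $x\in U^0_1$ with $x(0)=0$.

{\rm(2)} A graded vertex algebra isomorphism between self-dual VOAs preserves the conformal vectors.
\end{lem}
\begin{proof}
(1) We may assume that $v\in U^\al_m$, and by \eqref{exact} that $\al=0$. Skew-symmetry gives $0=v(0)\om=T((m-1)v+Tv')$ for some $v'$. As $\ker T=\C\1$, the claim follows.

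(2) Identify the two algebras. By (1) with $M=0$, the conformal vectors differ by $Ta$ with $a\in V_1$. Then $(Ta)(2)=-2a(1)$ kills $V_1$, so $a=0$.
\end{proof}

\section{Embeddings of lattice vertex algebras}\label{sec_embed}
The aim of this section is the following theorem.

\begin{thm}\label{rigid}
Let $V$ be a self-dual VOA with a maximal lattice $K$, and let $W$ be any VOA. Let $M$ and $N$ be even lattices with the same number of negative eigenvalues. Suppose that $W\otimes V_N\cong V\otimes V_M$ as vertex algebras.
\begin{enumerate}
\item As a vertex algebra, $W$ is isomorphic to a self-dual VOA.
\item If $W$ is self-dual and $K'$ is a maximal lattice of $W$, then there is an isomorphism $W\otimes V_N\to V\otimes V_M$ which preserves the conformal vectors and maps $K'\oplus N$ onto $K\oplus M$.
\end{enumerate}
\end{thm}

Sections \ref{sub_lead}--\ref{sub_comm} study an arbitrary homomorphism $\iota:V_N\to U$, with no condition on the even lattice $N$ unless one is stated. The theorem is proved in Section \ref{sub_proof}. We use the terms $\iota$-charge and $\iota$-vacuum vector, and the letter $S$, for the notions attached to $\iota$. The unqualified word charge refers to $L^\vee$.

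\subsection{Leading terms}\label{sub_lead}
Fix an injective homomorphism $\ell:L^\vee\to\mathbb R$ and use it to order $L^\vee$. For $0\neq u\in U$, let $\supp u$ be the finite set of charges occurring in $u$. Let $\phi(u)$ be the smallest of them and $\lead u$ the corresponding component. Clearly
\[
o(\lead u,\lead v)\ge o(u,v),
\]
and the same holds for the components of lowest weight. Put $F^n=\bigoplus_{m\ge n}U_m$.

\begin{lem}\label{filtered}
Every homomorphism $\iota:V_N\to U$ maps $(V_N)_n$ into $F^n$. If $\iota$ is graded, then $\lead(\iota e^\be)=c_\be e^{\phi(\be)}$ for some $c_\be\in\C^\times$ and $\phi(\be)\in L$ with $\phi(\be)^2=\be^2$.
\end{lem}
\begin{proof}
Let $m$ be the lowest weight occurring in $\iota e^\be$, and let $x$ be the leading term of that component. By Proposition \ref{extremal}, $\be^2\le o(x,x)\le2m$. This gives the first claim, because the $e^\be$ generate $V_N$. If $\iota$ is graded, we are in the case of equality.
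\end{proof}

From now until the end of Section \ref{sub_comm}, $\iota$ is graded and $a^\be=\iota e^\be$. For a non-zero $\iota$-vacuum vector $u$ of $\iota$-charge $\la$, put
\[
d(\be,u)=(\phi(\be),\phi(u))-(\be,\la).
\]
By \eqref{order},
\[
(\be,\la)=o(a^\be,u)\le o(e^{\phi(\be)},\lead u)\le(\phi(\be),\phi(u)).
\]
Thus $d(\be,u)\ge0$. If $d(\be,u)=0$, then equality holds throughout, so that
\begin{equation}\label{stable}
\phi(\be)(n)\lead u=0\ \ (n>0),\qquad \lead(S_\be u)=c_\be R_{\phi(\be)}\lead u,\qquad d(\be,S_\be u)=0.
\end{equation}
In particular, $\phi(S_\be^k\1)=k\phi(\be)$ for $k\ge0$.

\begin{lem}\label{stabilize}
For any $\be\in N$ and any non-zero $\iota$-vacuum vector $u$, we have $d(\be,S_\be^ku)=0$ for all large $k$.
\end{lem}
\begin{proof}
Put $\mu=\phi(\be)$, $u_k=S_\be^ku$ and $\nu_k=\phi(u_k)-k\mu$. The vector $u_{k+1}$ is obtained from $u_k$ by a mode of $a^\be$. So the sequence $\nu_k$ is non-decreasing. It lies in $\supp u+\Sigma$, where $\Sigma$ is the monoid generated by the finite set $\supp a^\be-\mu$ of non-negative elements. The set $\supp u+\Sigma$ has only finitely many elements below any given bound.

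We claim that $\nu_k$ is bounded above. The algebra $U$ is simple, and it is generated by $\iota(N)$ and the $\iota$-vacuum vectors. Hence $\1=Xu$, where $X$ is a non-commutative polynomial in the modes of finitely many such generators. By \eqref{shift1}, $X_k=S_\be^kXS_\be^{-k}$ is a polynomial of no larger degree in the modes of the same generators. So $X_k$ lowers $\ell\circ\phi$ by an amount bounded independently of $k$. Since $X_ku_k=S_\be^k\1$ has leading charge $k\mu$, the claim follows.

Thus $\nu_k$ is eventually equal to a constant $\nu$. Let $\la$ be the $\iota$-charge of $u$ and $m$ the largest weight occurring in $u$. The largest weight occurring in $u_k$ is $m+k(\be,\la)+k^2\be^2/2$. By Corollary \ref{bound}, this is at least $(k\mu+\nu)^2/2$ for all large $k$. As $\mu^2=\be^2$, we obtain $d(\be,u_k)=(\mu,\nu)-(\be,\la)\le0$.
\end{proof}

\begin{lem}\label{cone}
There are a basis $\be_1,\dots,\be_r$ of $N$ and an isometric embedding $\psi:N\to L$ such that $\phi=\psi$ on the monoid generated by the $\be_i$.
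\end{lem}
\begin{proof}
Start with any basis, and suppose that $(\phi(\be_i),\phi(\be_j))=(\be_i,\be_j)$ for $i,j\le s$. This is true for $s=1$. By \eqref{stable} and induction on the number of summands, $\phi$ is additive on the monoid generated by $\be_1,\dots,\be_s$. For $\be=\be_1+\dots+\be_s$ we therefore have
\begin{equation}\label{dsum}
d(\be,u)=\sum_{i\le s}d(\be_i,u).
\end{equation}
Replace $\be_{s+1}$ by $\be_{s+1}+k\be$ with $k$ large. By Lemma \ref{stabilize}, $d(\be,a^{\be_{s+1}})=0$. The terms of \eqref{dsum} are non-negative, so they all vanish for $u=a^{\be_{s+1}}$. This is the hypothesis for $s+1$.
\end{proof}

\subsection{Straightening a graded embedding}
Fix such a basis, and put $\be=\be_1+\dots+\be_r$, $S=S_\be$ and $R=c_\be R_{\psi(\be)}$. We extend $\psi$ linearly to $N^\vee$. A non-zero $\iota$-vacuum vector $u$, of $\iota$-charge $\la$, is called \emph{stable} if $d(\be,u)=0$. In this case $d(\be_i,u)=0$ for every $i$, so $\lead u$ is a vacuum vector of charge $\psi(\la)$ for $V_{\psi(N)}$. Moreover, $Su$ is stable and $\lead(Su)=R\lead u$. By Lemma \ref{stabilize}, for every non-zero $\iota$-vacuum vector $u$ the expression
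\begin{equation}\label{sigma}
\sigma(u)=R^{-k}\lead(S^ku)
\end{equation}
is independent of $k$ for large $k$. It is a non-zero vacuum vector of charge $\psi(\la)$ for $V_{\psi(N)}$, and it has weight $m$ if $u$ does.

\begin{lem}\label{dimension}
For every $m$, we have $\dim C(\iota)_m\le\sum_{\al\perp\psi(N)}\dim U^\al_m$.
\end{lem}
\begin{proof}
For $0\ne u\in C(\iota)_m$, let $\nu(u)\perp\psi(N)$ be the charge of $\sigma(u)$. It is the eventual value of $\phi(S^ku)-k\psi(\be)$. Hence the conditions $\nu(u)\ge\al$ define a filtration by subspaces on any finite-dimensional subspace of $C(\iota)_m$. Formula \eqref{sigma} induces an injective linear map from the graded piece of degree $\al$ to $U^\al_m$.
\end{proof}

\begin{prop}\label{straighten}
If $N$ and $L$ have the same rank, then $\sigma$ extends to an injective graded vertex algebra endomorphism of $U$ with $\sigma(\iota\ga)=\psi(\ga)$ for $\ga\in N$.
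\end{prop}
\begin{proof}
Say that a vector $w$ of $\iota$-charge $\la$ \emph{converges} to $w'\in U^{\psi(\la)}$ if, for all large $k$, every charge occurring in $S^kw-R^kw'$ is larger than $\psi(\la+k\be)$. The limit is unique and depends linearly on $w$. Since the ranks are equal, an $\iota$-vacuum vector converges to \eqref{sigma}. We may therefore denote all limits by $\sigma(w)$. Clearly $\sigma(\1)=\1$ and $\sigma S^{\pm1}=R^{\pm1}\sigma$.

Let $u$ be stable of $\iota$-charge $\la'$, so that $\sigma(u)=\lead u$. By \eqref{shift1},
\begin{align*}
S^kY(u,z)w&=(-z)^{-k(\be,\la')}Y(u,z)S^kw,\\
R^kY(\lead u,z)w'&=(-z)^{-k(\be,\la')}Y(\lead u,z)R^kw'.
\end{align*}
Hence, if $w$ converges, so does $u(n)w$, and
\begin{equation}\label{hom}
\sigma(u(n)w)=\sigma(u)(n)\sigma(w).
\end{equation}

We apply this to the stable vectors $a^{\be_i}$. For an $\iota$-vacuum vector $v\neq0$ and $t\ge1$, formula \eqref{vertex} gives
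\[
\prod_{i=1}^r\prod_{j=1}^tY(a^{\be_i},z_{ij})\,S^{-t}v=\pm f\prod_{i,j}E^-(\be_i,z_{ij})\,v.
\]
Here $f$ is a product of powers of the variables and their differences, and the exponents depend only on inner products. Up to a non-zero constant, the same formula with the same $f$ holds for $\sigma(a^{\be_i})$, $R$, $\psi(\be_i)$ and $\sigma(v)$. Divide by $f$ as an iterated Laurent series; each coefficient of the quotient is a finite combination of the original coefficients. By \eqref{hom}, the coefficients of $\prod E^-(\be_i,z_{ij})v$ converge to a fixed multiple of those of $\prod E^-(\psi(\be_i),z_{ij})\sigma(v)$. The constant terms show that this multiple is $1$.

As $v$ and $t$ vary, these coefficients span $U$. So $\sigma$ is defined on all of $U$, it is graded, and $\sigma\circ(\iota\ga)(n)=\psi(\ga)(n)\circ\sigma$ for $\ga\in N$.

The vectors $u$ for which \eqref{hom} holds for all $w$ and $n$ form a vertex subalgebra. It contains $\iota(N)$ and the stable vectors. By \eqref{vertex} and $\sigma S^{-1}=R^{-1}\sigma$, it also contains $a^{-\be}$. Hence it contains all $\iota$-vacuum vectors, and it equals $U$. Finally, $\sigma$ is injective because $U$ is simple.
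\end{proof}

\subsection{The commutant}\label{sub_comm}
\begin{prop}\label{commutant}
Suppose that $\iota$ is graded, that all $\iota$-charges lie in $N$, and that $N$ and $M$ have the same number of negative eigenvalues. Then $C(\iota)$, with the grading induced from $U$, is a self-dual VOA with conformal vector $\om-\iota\om_N$.
\end{prop}
\begin{proof}
Put $C=C(\iota)$, so that $U=C\otimes V_N$. The orthogonal complement of $\psi(N)$ in $L^\vee$ is positive-definite. By Lemma \ref{dimension} and Corollary \ref{bound}, each $C_m$ is finite-dimensional, $C_m=0$ for $m<0$, and $C_0=\C\1$.

We claim that $\om$ has $\iota$-charge $0$. Otherwise, choose a total order on the group $N$ for which the largest $\iota$-charge $\la$ occurring in $\om$ is positive. Let $\om_\la$ be the corresponding component. For $n\ge0$ the vector $\om(n)\om$ lies in the span of $T\om,\om,\1$, so it has no component of $\iota$-charge $2\la$. Thus $o(\om_\la,\om_\la)\ge0$. Since $L(1)$ is locally nilpotent, so is its extreme component $\om_\la(2)$. Since $T$ and $L(0)$ preserve $\iota$-charges, $\om_\la(0)=\om_\la(1)=0$.

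Using \eqref{exact} twice, we can write $\om_\la=T^2b$ with $b\in U_0\setminus\C\1$. Differentiation increases the order of a pole, so $o(b,b)\ge0$. Replacing $\ell$ by $-\ell$ if necessary, we may assume that $\delta=\phi(b)\neq0$. By Proposition \ref{extremal}, $\lead b$ is a multiple of $e^\delta$, where $\delta\in L$ and $\delta^2=0$. As $2b(0)=\om_\la(2)$ is locally nilpotent, so is $e^\delta(0)$. But choose $\ga\in L$ with $(\delta,\ga)=-n<0$, and let $p$ be the coefficient of $z^{n-1}$ in $E^-(\delta,z)$. Then $e^\delta(0)^ke^\ga=\pm p^ke^{\ga+k\delta}\ne0$ for all $k$. This contradiction proves the claim.

Now let $v$ have weight $1$ and $\iota$-charge $0$. Then $L(1)v\in C_0=\C\1$ and $\langle\1,L(1)v\rangle=0$, so $L(1)v=0$. In particular the elements of $\iota(N)$ are primary. It follows that $\om-\iota\om_N$ lies in $C$ and is a conformal vector for the induced grading. The algebra $C$ is simple, since $U$ is, and $L(1)C_1=0$. So $C$ is self-dual.
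\end{proof}

\subsection{Proof of Theorem \ref{rigid}}\label{sub_proof}
Identify $W\otimes V_N$ with $U$ by the given isomorphism. Let $\iota:V_N\to U$ be the resulting embedding, so that $W=C(\iota)$. It need not be graded.

\medskip
\emph{Step 1: normalization.}
Put $\om'=\om_W+\iota\om_N$. Since $\om'(0)=T$, Lemma \ref{zero} gives $\om'\in\om+x+TU+\C\1$ with $x\in U^0_1$ and $x(0)=0$. The operator $x(1)$ is then a locally nilpotent derivation, with $x(1)\om=x$ and $x(1)x\in\C\1$. After composing our isomorphism with $\exp(-x(1))$, we may assume that
\begin{equation}\label{normal}
\om'\in\om+TU+\C\1.
\end{equation}

\emph{Step 2: the associated graded algebra.}
Filter $U$ by the spaces $F^n$, so that $\gr U=U$, and put $F^nW=W\cap F^n$. By Lemma \ref{filtered}, $\iota$ induces a graded homomorphism $\bar\iota:V_N\to U$. The commuting operators $(\iota\ga)(0)$, $\ga\in N$, and $(\iota\om_N)(1)$ are semisimple and preserve the filtration. They induce the corresponding operators for $\bar\iota$. Hence all $\bar\iota$-charges lie in $N$. Taking common kernels, we also get $\gr W=C(\bar\iota)$. Denote this algebra by $\bar W$. By Proposition \ref{commutant}, it is a self-dual VOA and $U=\bar W\otimes V_N$ as graded vertex algebras. In particular, $W=\C\1\oplus F^1W$.

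\medskip
\emph{Step 3: the filtration splits.}
The weight one component of $\om_W$ lies in $\bar W_1$. By \eqref{normal} and $\iota\om_N\in F^2$, it also lies in $TU_0$. So it is zero, because the vectors of weight $0$ and $\bar\iota$-charge $0$ are the multiples of $\1$. Thus $\om_W\in\C\1+F^2W$. Its weight two component $\bar\om\in\bar W_2$ satisfies $\bar\om(0)=T$ on $\bar W$. By Lemma \ref{zero}, $\bar\om=\om_{\bar W}+Tb$ with $b\in\bar W_1$.

The semisimple operator $D=\om_W(1)$ on $W$ preserves the filtration and induces $L(0)-b(0)$ on $\bar W$. As $b(0)b=0$, we can lift $b$ to $\tilde b\in F^1W$ with $D\tilde b=\tilde b$. The operator $D'=D+\tilde b(0)$ preserves the eigenspaces of $D$. These are finite-dimensional, so $D'$ is locally finite. It acts on $F^nW/F^{n+1}W$ as the scalar $n$. Therefore its generalized eigenspace for $n$ lies in $F^nW$ and maps bijectively onto $\bar W_n$, and there are no other eigenvalues. Since
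\[
D'(u(j)v)=(D'u)(j)v+u(j)D'v-(j+1)u(j)v,
\]
these bijections form a vertex algebra isomorphism $W\to\bar W$. This proves (1).

Suppose from now on that $W$ is self-dual. We show that $b=0$. The operator $b(0)$ is semisimple on $\bar W_1$, and $b$ is orthogonal to its image. An element $b'$ of its kernel lifts to a vector of $F^1W$ fixed by $D$, and this vector is killed by $\om_W(2)$. Hence $0=\bar\om(2)b'=-2(b,b')\1$. Thus $b=0$, and we can take $\tilde b=0$. The isomorphism $W\to\bar W$ is then graded.

\medskip
\emph{Step 4: conclusion.}
We now have a graded isomorphism $f:U'\to U$, where $U'=W\otimes V_N$. Put $L'=K'\oplus N$. Apply Lemma \ref{cone} to the restrictions of $f$ to $V_{L'}$ and of $f^{-1}$ to $V_L$. It shows that $L$ and $L'$ have the same rank. Composing $f$ and $f^{-1}$ with the maps of Proposition \ref{straighten}, we obtain injective graded homomorphisms $\tau:U'\to U$ and $\tau':U\to U'$ with $\tau(L')\subset L$ and $\tau'(L)\subset L'$.

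The restriction of $\tau\tau'$ to $L$ is an isometric embedding of $L$ in itself, so it is onto. Some positive power $g$ of it acts trivially on $D_L$. The same power of $\tau\tau'$ maps $U^\al_n$ injectively to $U^{g\al}_n$, and these spaces have the same finite dimension. Hence $\tau$ is bijective and $\tau(L')=L$. By Lemma \ref{zero}(2), applied to the subalgebras of charge zero, $\tau$ preserves the conformal vectors. \qed

\section{Genera of vertex operator algebras and mass formula}\label{sec_mass}
In Section \ref{sub_index} we treat arbitrary good VH pairs and remove the finiteness assumption from Theorem \ref{moriwaki}. In Section \ref{sub_main} we combine this with Theorem \ref{rigid}.

\subsection{Finiteness of the index}\label{sub_index}
For strongly rational VOAs the next lemma belongs to the theory of simple current extensions; compare \cite{Ho,MR}. A direct proof makes rationality unnecessary.

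\begin{lem}\label{lift}
Let $(V,H)$ be a good VH pair with non-degenerate maximal lattice $K$. Every $g\in\Aut K$ which acts trivially on $D_K$ belongs to $G_V$.
\end{lem}
\begin{proof}
For $\la\in K^\vee$ put $\ga_\la=g\la-\la\in K$. The map
\[
c(\la,\mu)=(-1)^{(\la,\ga_\mu)}\varepsilon(\ga_\la,\ga_\mu)
\]
is bimultiplicative. It is symmetric, because
\begin{equation}\label{isom}
(\la,\ga_\mu)+(\ga_\la,\mu)+(\ga_\la,\ga_\mu)=(g\la,g\mu)-(\la,\mu)=0.
\end{equation}
So there is a function $\eta:K^\vee\to\C^\times$ with $\eta(\la+\mu)=c(\la,\mu)\eta(\la)\eta(\mu)$. Use the shift operators of $V_K\subset V$ to define a linear bijection $\hat g$ of $V$ by
\[
\hat gu=\eta(\la)S_{\ga_\la}u,\qquad \hat g\circ\be(n)=(g\be)(n)\circ\hat g,
\]
where $u$ is a vacuum vector of charge $\la$ and $\be\in K$.

Let $u,v$ be vacuum vectors of charges $\la,\mu$. Then $Y(u,z)v=E^-(\la,z)Z(z)$, where the coefficients of $Z(z)$ are vacuum vectors of charge $\la+\mu$. By \eqref{shift1} and \eqref{shift2},
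\[
Y(S_{\ga_\la}u,z)S_{\ga_\mu}v=c(\la,\mu)E^-(g\la,z)S_{\ga_{\la+\mu}}Z(z);
\]
the powers of $z$ cancel by \eqref{isom}. Thus $Y(\hat gu,z)\hat gv=\hat gY(u,z)v$. Commuting Heisenberg modes past $Y(u,z)$ extends this identity to all $v\in V$. Since $K$ and the vacuum vectors generate $V$, the map $\hat g$ is an automorphism. It acts as $g$ on $K$ and fixes the orthogonal complement of $K$ in $H$.
\end{proof}

We use the following case of \cite[Theorem 1.14.2]{Ni}. If $K$ and $K'$ are even lattices of the same signature, then every isometry $D_{K'}\to D_K$ is induced by an isometry $K'\oplus\tw\to K\oplus\tw$. Let $\Gamma_V$ denote the image of $G_{\tilde V}$ in the finite group $O(D_K)$.

\begin{thm}\label{mass_pair}
Let $(V,H)$ be any good VH pair with non-degenerate maximal lattice $K$. Then $[\Aut\tilde K:G_{\tilde V}]=[O(D_K):\Gamma_V]$, and $\gen(V,H)$ is finite, of cardinality
\[
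\sum_{K'\in\gen(K)}\bigl|\Gamma_V\backslash O(D_K)/\Aut K'\bigr|.
\]
Here $\Aut K'$ acts through any isometry $D_{K'}\cong D_K$. If $K$ is positive-definite, then
\[
\sum_{(W,H_W)\in\gen(V,H)}\frac1{|G_W|}=\mass(K)\,[O(D_K):\Gamma_V].
\]
\end{thm}
\begin{proof}
The map $\Aut\tilde K\to O(D_K)$ is onto by Nikulin's theorem. Its kernel lies in $G_{\tilde V}$ by Lemma \ref{lift}. Now apply Theorem \ref{moriwaki}.
\end{proof}

\begin{prop}\label{oneplane}
Let $(V,H)$ and $(W,H_W)$ be good VH pairs with non-degenerate maximal lattices $K$ and $K'$. If $W\otimes V_M\cong V\otimes V_M$ as VH pairs for some even unimodular lattice $M$, then $(W,H_W)\in\gen(V,H)$.
\end{prop}
\begin{proof}
There is an isomorphism of VH pairs $f:\tilde W\otimes V_M\to\tilde V\otimes V_M$. Choose an isometry $g:\tilde K'\to\tilde K$ which induces the same map of discriminant forms as $f$. By Lemma \ref{lift}, we can compose $f$ with an automorphism of VH pairs so that it induces $g\oplus\mathrm{id}_M$. It then restricts to an isomorphism of VH pairs between the commutants $\tilde W$ and $\tilde V$ of $M$.
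\end{proof}

\subsection{The mass formula}\label{sub_main}
Let $V$ be a self-dual VOA with a maximal lattice $K$. By Theorem \ref{rigid} with $M=N=0$, the triple $(V,\om,K)$ is determined up to isomorphism by the underlying vertex algebra. The same is therefore true of the groups $G_V$ and $\Gamma_V$ of the pair $(V,\C K)$.

We define $\gen(V)$ as the set of vertex algebra isomorphism classes of VOAs $W$ which satisfy \eqref{naive}. We do not require $W$ to be self-dual or of CFT type.

\begin{thm}\label{mass_main}
Let $V$ be a self-dual VOA of CFT type, with a maximal lattice $K$.
\begin{enumerate}
\item Every class in $\gen(V)$ contains a self-dual VOA $W$, unique up to isomorphism of VOAs. If $K'$ denotes a maximal lattice of $W$, then $W\mapsto(W,\C K')$ is a bijection from $\gen(V)$ onto $\gen(V,\C K)$.
\item If $W$ is a VOA and $W\otimes V_M\cong V\otimes V_M$ as vertex algebras for some even unimodular lattice $M$, then $W\in\gen(V)$.
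\item The set $\gen(V)$ is finite, and
\[
\sum_{W\in\gen(V)}\frac1{|G_W|}=\mass(K)\,[O(D_K):\Gamma_V].
\]
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Theorem \ref{rigid}, the self-dual representative exists and is unique, and the map is well defined. It is clearly injective.

Let $(W,H_W)\in\gen(V,\C K)$ have maximal lattice $K''$, and choose an isomorphism of VH pairs $\tilde W\to\tilde V$. It maps $K''\oplus\tw$ onto $\tilde K$, so $K''$ spans $H_W$. It sends each $e^\be$, $\be\in\tw$, to a multiple of some $e^\al$ with $\al^2=\be^2$. Its restriction to $V_\tw$ is thus graded. By Proposition \ref{commutant}, $W$ is a self-dual VOA with $H_W\subset W_1$. Now $K''$ is a set of commuting lattice currents, so it lies in a maximal lattice $K'$ of $W$. By Theorem \ref{rigid}, $K'\oplus\tw\cong\tilde K\cong K''\oplus\tw$. Comparing ranks and determinants gives $K'=K''$. So the map is onto.

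(2) follows from Theorem \ref{rigid} and Proposition \ref{oneplane}, and (3) follows from (1) and Theorem \ref{mass_pair}.
\end{proof}

\begin{rem}
If $V$ is strongly rational, its maximal lattice spans a Cartan subalgebra of $V_1$ \cite{Ma}. By Theorem \ref{rigid}(2), two strongly rational VOAs lie in one hyperbolic genus in the sense of \cite{MR} if and only if \eqref{naive} holds. For example, the $71$ holomorphic VOAs of Schellekens' list fall into $12$ hyperbolic genera \cite{Ho,MR}. They therefore give exactly $12$ vertex algebras $V\otimes V_\tw$ up to isomorphism.
\end{rem}

\section{A vertex algebra without conformal structure}\label{sec_example}
The assumption that $W$ is a VOA was used to split a filtration in Section \ref{sub_proof}. In this section we show that it cannot be omitted.

\begin{thm}\label{example}
There are a self-dual VOA $V$ of central charge $6$ and a vertex algebra $W$ such that $W\otimes V_\tw\cong V\otimes V_\tw$, but $W$ has no structure of a conformal vertex algebra.
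\end{thm}

\subsection{An equivariant vector bundle}
Let $G=\langle s,t\rangle$ be the dihedral group of order $14$, and let $\zeta=e^{2\pi i/7}$. It acts on $A=\C[a,b]$ as follows: $s(a)=\zeta a$, $s(b)=\zeta^{-1}b$, and $t$ exchanges $a$ and $b$. Define $\pi:G\to GL_2$ by
\[
\pi(s)=\begin{pmatrix}\zeta^{-2}&0\\0&\zeta^2\end{pmatrix},\qquad
\pi(t)=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Embed $GL_2$ in the upper left corner of $GL_3$, and let $\ga\in G$ act on $A^3$ by $y\mapsto\pi(\ga)\ga(y)$. The column $v$ and the row $\xi$ given by
\[
v=(a^2,\ b^2,\ 1+ab)^{\mathsf T},\qquad \xi=(b^2/2,\ a^2/2,\ 1-ab)
\]
are invariant, and $\xi v=1$. Put $\E=\ker\xi\cong A^3/Av$. The next lemma is an instance of the results of \cite{Sc,MP} and their methods; we include the short proof.

\begin{lem}\label{bundle}
There is no representation $\E_0$ of $G$ such that $\E\cong A\otimes\E_0$ equivariantly.
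\end{lem}
\begin{proof}
Otherwise $\E_0\cong\pi$, and there is an equivariant surjection $(\Psi\mid y):A^3\to A^2$ with kernel $Av$, where $\Psi$ is a $2\times2$ matrix. By Schur's lemma we may assume that $\Psi(0)=1$. The signed $2\times2$ minors form a unimodular vector in the kernel, so $\det\Psi=1+ab$. Equivariance forces $\Psi$ to be a scalar matrix $1+c\,ab$ modulo terms of degree at least $3$. Hence $c=1/2$.

At each point of the line $a=b$, our surjection commutes with $\pi(t)$. It therefore maps the one-dimensional $(-1)$-eigenspace in $\C^3$ onto that in $\C^2$. So $\Psi_{11}-\Psi_{12}$ has no zero on this line, and it is constant there. Hence $c=0$, a contradiction.
\end{proof}

There is a product $g\in SL_3(A)$ of elementary matrices such that
\[
ge_3=v,\qquad \xi g=e_3^{\mathsf T},\qquad g(0)=1.
\]
Indeed, the last two entries of $v$ generate $A$, so elementary row operations reduce $v$ to $e_3$. Subtracting multiples of the third column from the others gives the second condition. Multiplying on the right by an element of $SL_2(\C)$ gives the third. For $\ga\in G$, the matrix
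\[
c_\ga=g^{-1}\pi(\ga)\,\ga(g)\,\pi(\ga)^{-1}
\]
fixes $e_3$ and $e_3^{\mathsf T}$, so it lies in $SL_2(A)$.

\subsection{Construction}
Let $\h$ be the direct sum of $\C a\oplus\C b$ and its dual, with the form for which both summands are isotropic. Let $P$ be the Heisenberg VOA of $\h$, with its action of $G$. The vectors $a,b$ generate a commutative vertex subalgebra $J\subset P$, which contains $A$.

Let $\Lambda=\Z\al\oplus\Z\kappa$, where $\al^2=2$, $\kappa^2=4$ and $(\al,\kappa)=-1$. Then $(V_\Lambda)_1=\mathfrak{gl}_2$. The group $GL_2$ acts on $V_\Lambda$: the subgroup $SL_2$ belongs to the root $\al$, and $\mathrm{diag}(c,1)$ acts by $c^m$ on the charge $m\al+n\kappa$. The subspace $\C^2=\C e^{\al+\kappa}\oplus\C e^\kappa$, of weight $2$, is the standard representation. Let $G$ act on $V_\Lambda$ through $\pi$, and put
\[
X=P\otimes V_\Lambda,\qquad V=X^G,\qquad Z=V_\Lambda\otimes V_\tw,\qquad\tilde X=X\otimes V_\tw=P\otimes Z.
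\]
Then $V$ is a self-dual VOA of central charge $6$.

Choose $\delta\in\tw$ with $\delta^2=-2$. The vectors $\al$ and $\kappa+\delta$ are simple roots of a sublattice $A_2$. They give a subalgebra $\mathfrak{sl}_3\subset Z_1$, on which $GL_2$ acts by conjugation. As a $V_{A_2}$-module, $Z$ is a sum of integrable highest weight modules, so the group $SL_3(J[[z]])$ acts on $J\otimes Z$. The ring homomorphism $A\to J[[z]]$, $f\mapsto e^{zT}f$, gives an action $\theta$ of $SL_3(A)$ on $J\otimes Z$. The subgroup $SL_2(A)$ fixes $V_\tw$ pointwise.

For $f\in A$ and a matrix unit $E_{ij}\in\mathfrak{sl}_3$ with $i\neq j$, consider the derivation $(f\otimes E_{ij})(0)$ of $\tilde X$. It is locally nilpotent, because it adds a vector of norm $2$ to the charge and raises weights by a bounded amount. On $J\otimes Z$ it equals $\sum_{n\ge0}(T^nf/n!)\otimes E_{ij}(n)$, so its exponential extends $\theta(1+fE_{ij})$. Multiplying such exponentials, we extend $\theta(g)$ to an automorphism $\hat g$ of $\tilde X$. It preserves the weight filtration $F$. Since $g(0)=1$, it induces the identity on the associated graded algebra. Also, $h(0)=0$ for $h\in\h$, so skew-symmetry gives
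\begin{equation}\label{hfix}
\hat gh\in h+T\tilde X\qquad(h\in\h).
\end{equation}

Let $G'$ consist of the automorphisms $\ga'=\hat g^{-1}\ga\hat g$, $\ga\in G$. On $J\otimes Z$ we have $\ga'=\theta(c_\ga)\ga$. Thus $G'$ fixes $V_\tw$ pointwise and preserves its commutant $X$. Put $W=X^{G'}$. Then $\gr W=V$, and
\[
W\otimes V_\tw=\tilde X^{G'}\cong\tilde X^G=V\otimes V_\tw.
\]

\begin{proof}[Proof of Theorem \ref{example}]
Suppose that $W$ has a conformal vector $\om_W$. We first determine the action of $D=\om_W(1)$ on $X$.

The space $V_1$ is the center of $\mathfrak{gl}_2$. It acts non-trivially on $V$, because $V$ contains $(a^2,b^2)^{\mathsf T}\in A\otimes\C^2$. By Lemma \ref{zero}, an element of $V$ whose zero mode kills $V$ lies in $TV+\C\1$. The zero mode of
\[
y=\om_W-\frac1{|G|}\sum_{\ga\in G}\ga'\om_X\in W
\]
kills $W$. So the lowest component of $y$ lies in $TV+\C\1$, and it can be removed by subtracting an element of $TW+\C\1$. Repeating this, we get $y\in TW+\C\1+F^n$ for every $n$. Hence $y(0)=0$ on $X$, that is, $\om_W(0)=T$ on $X$. By Lemma \ref{zero} for $X$, we have $\om_W\in\om_X+Tu+x+\C\1$ with $u\in X$, $x\in X_1$ and $x(0)=0$. Here $x$ is the weight one component of $\om_W$, so it lies in $V_1$ and must vanish. Thus $D=L(0)-u(0)$. This operator commutes with $G'$ and is semisimple on $W$.

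Both $D$ and $G'$ act on Zhu's Poisson algebra \cite{Zh}
\[
X/C_2(X)=B\otimes Q,\qquad B=\mathrm{Sym}\,\h,\qquad Q=V_\Lambda/C_2(V_\Lambda)=\bigoplus_{n\ge0}Q_n,
\]
where $C_2$ denotes the span of all $(-2)$-nd products. The subalgebra $B$ is Poisson central. So $u(0)$ is $B$-linear and preserves each $B\otimes Q_{\ge n}$. On the subquotient $B\otimes Q_2$ it acts by an element of $B\otimes\mathfrak{gl}_2$. By \eqref{hfix} and $X\cap T\tilde X=TX$, the automorphism $\ga'$ acts on $B$ as $\ga$ does. It acts on $Q$ by $c_\ga\pi(\ga)\in GL_2(A)$, since $e^{zT}f\equiv f$ modulo $C_2(J)$. It follows that $D$ and $G'$ act on $\E'=B\otimes\C^2\subset B\otimes Q_2$, and that the matrix $g$ identifies $\E'$ equivariantly with $B\otimes_A\E$.

The operator $D$ is locally finite on $(\E')^{G'}$, which is a subquotient of $W$. For homogeneous $f\in B$ we have $[D,f]=(\deg f)f$. So $D$ is locally finite on $B\cdot(\E')^{G'}$. Choose a non-zero homogeneous $\Delta\in B$ which vanishes at all points of $\operatorname{Spec}B$ with non-trivial stabilizer. Invariant sections generate $\E'$ at all other points, so $\Delta^k\E'\subset B\cdot(\E')^{G'}$ for some $k$. As $\E'$ is torsion free, $D$ is locally finite on $\E'$.

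The generalized eigenspaces of $D$ now make $\E'$ a finitely generated $\C$-graded $B$-module, and $G'$ preserves the grading. Let $\E_0$ be a graded $G'$-stable complement of $\h\E'$. It has dimension $2$ and generates $\E'$ by the graded Nakayama lemma. Hence $\E'\cong B\otimes\E_0$ equivariantly. Dividing by the ideal generated by the second summand of $\h$, we get $\E\cong A\otimes\E_0$. This contradicts Lemma \ref{bundle}.
\end{proof}

\begin{thebibliography}{DLM}
\bibitem[DL]{DL} C. Dong and J. Lepowsky, \emph{Generalized vertex algebras and relative vertex operators}, Progr. Math. 112, Birkh\"auser, 1993.
\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Regularity of rational vertex operator algebras, Adv. Math. 132 (1997), 148--166.
\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules, Mem. Amer. Math. Soc. 104 (1993).
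\bibitem[Ho]{Ho} G. H\"ohn, On the genus of the Moonshine module, arXiv:1708.05990.
\bibitem[HS]{HS} G. H\"ohn and N. Scheithauer, A natural construction of Borcherds' fake baby monster Lie algebra, Amer. J. Math. 125 (2003), 655--667.
\bibitem[LL]{LL} J. Lepowsky and H. Li, \emph{Introduction to vertex operator algebras and their representations}, Progr. Math. 227, Birkh\"auser, 2004.
\bibitem[Li]{Li} H. Li, Symmetric invariant bilinear forms on vertex operator algebras, J. Pure Appl. Algebra 96 (1994), 279--297.
\bibitem[LX]{LX} H. Li and X. Xu, A characterization of vertex algebras associated to even lattices, J. Algebra 173 (1995), 253--270.
\bibitem[Ma]{Ma} G. Mason, Lattice subalgebras of strongly regular vertex operator algebras, arXiv:1110.0544.
\bibitem[MP]{MP} M. Masuda and T. Petrie, Stably trivial equivariant algebraic vector bundles, J. Amer. Math. Soc. 8 (1995), 687--714.
\bibitem[MR]{MR} S. M\"oller and B. C. Rayhaun, Equivalence relations on vertex operator algebras, I: Genus, arXiv:2408.07117.
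\bibitem[Mo1]{Mo1} Y. Moriwaki, Genus of vertex algebras and mass formula, Math. Z. 299 (2021); arXiv:2004.01441.
\bibitem[Mo2]{Mo2} Y. Moriwaki, On classification of conformal vectors in vertex operator algebra and the vertex algebra automorphism group, J. Algebra 546 (2020), 689--702.
\bibitem[Mo3]{Mo3} Y. Moriwaki, Two-dimensional conformal field theory, full vertex algebra and current-current deformation, arXiv:2007.07327.
\bibitem[Ni]{Ni} V. V. Nikulin, Integral symmetric bilinear forms and some of their applications, Math. USSR Izv. 14 (1980), 103--167.
\bibitem[Ro]{Ro} M. Roitman, Combinatorics of free vertex algebras, arXiv:math/0103173.
\bibitem[Sc]{Sc} G. W. Schwarz, Exotic algebraic group actions, C. R. Acad. Sci. Paris S\'er. I Math. 309 (1989), 89--94.
\bibitem[Zh]{Zh} Y. Zhu, Modular invariance of characters of vertex operator algebras, J. Amer. Math. Soc. 9 (1996), 237--302.
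\end{thebibliography}

\end{document}
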